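# On the last time a local average is more than ε from the regression function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nearest neighbour, kernel and histogram estimators of a regression function are consistent in $L_p$, in the mean, whenever $E|Y|^p<\infty$. We determine whether their last $\varepsilon$-miss is almost surely finite in the same generality. For nearest neighbour estimators and the usual radial kernels it is. No condition beyond those of the weak theorems is needed, and the smoothing parameter may depend on the data. For the cubic histogram the answer is yes on the line and no in every higher dimension, where the exact moment condition is $E|Y|^p\log^+|Y|<\infty$. We also show that the moving window estimator with bandwidth $n^{-\gamma}$ is not strongly universally consistent in the pointwise sense. The exact condition there is integrability of $|Y|\log\log|Y|$.

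**Key words:** *histogram; maximal inequality; Nadaraya–Watson estimator; nearest neighbours; strong law for conditional expectations; strong universal consistency; the last $n$*

## 1. Introduction and summary

Let $(X,Y),(X_1,Y_1),(X_2,Y_2),\ldots$ be i.i.d. in $\mathbb R^d\times\mathbb R$, let $\mu$ be the law of $X$, and suppose $m(x)=E(Y\mid X=x)$ is estimated by a local average
$$m_n(x)=\sum_{i=1}^nW_{ni}(x)Y_i .$$
Three choices of weights are classical.

- The *$k$ nearest neighbour estimator* gives weight $1/k$ to each of the $k$ points closest to $x$. Points tied at the $k$th distance share the remaining weight equally.
- The *kernel estimator* has weights proportional to $K(|x-X_i|/h)$.
- The *cubic histogram* averages over the cell $\prod_l[j_lh,(j_l+1)h)$, with integers $j_l$, that contains $x$.

We read $0/0$ as $0$. The function $K\colon[0,\infty)\to[0,1]$ is assumed nonincreasing, with
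$$K(r_0)>0\quad\text{and}\quad K(r+a)\le\tfrac12K(r)\ \text{ for all }r\ge0, \tag{1.1}$$
for some positive $r_0$ and $a$. This covers the window, Epanechnikov, tricube, exponential and Gaussian kernels. If nothing is known about the distribution except a moment of $Y$, will $m_n$ settle down near $m$?

The question has three standard readings. Fix $p\ge1$ and write $\|\cdot\|$ for the $L_p(\mu)$ norm.

(i) One may require $E\|m_n-m\|^p\to0$ whenever $E|Y|^p<\infty$. This holds if
$$k_n\to\infty,\ \ k_n/n\to0,\qquad\text{respectively}\qquad h_n\to0,\ \ nh_n^d\to\infty; \tag{1.2}$$
see Stone (1977), Devroye and Wagner (1980), Spiegelman and Sacks (1980), and Györfi, Kohler, Krzyżak and Walk (2002) for the basic results.

(ii) One may require that
$$N_\varepsilon=\sup\{n\colon\|m_n-m\|\ge\varepsilon\} \tag{1.3}$$
be almost surely (a.s.) finite for all $\varepsilon>0$ whenever $E|Y|^p<\infty$. This is *strong universal consistency*.

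(iii) One may require that the number $Q_\varepsilon(x)$ of $n$ with $|m_n(x)-m(x)|\ge\varepsilon$ be a.s. finite, for $\mu$-almost all $x$, whenever $E|Y|<\infty$. This is *strong universal pointwise consistency*, also called the universal strong law for conditional expectations.

We answer (ii) for all three estimators, and (iii) for the moving window. The formulation in terms of $N_\varepsilon$ and $Q_\varepsilon$ comes from Hjort and Fenstad (1992), who study the last miss and the number of misses for estimators already known to be strongly consistent. They treat the first by a maximal inequality for the entire sequence, summed over geometric blocks of sample sizes, and the second by Fubini's theorem. We use similar standard devices to decide whether strong consistency holds at all. An essential step concerns the *radius*: we isolate the last ball around $x$ that contains less than half its expected number of observations.

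Section 2 proves a distribution-free maximal inequality over all sample sizes and all smoothing parameters. Section 3 deduces that (1.2) alone gives strong universal consistency of nearest neighbour and kernel estimators. Section 4 shows that the same is true for the histogram when $d=1$, that it fails when $d\ge2$, even for $h_n=n^{-\gamma}$, and that one extra logarithmic moment is exactly what is missing. Section 5 answers (iii) in the negative and finds that exactly one iterated logarithm is missing. Section 6 treats weighted neighbours and a fully automatic choice of $k$.

For bounded $Y$, problem (ii) was solved by Devroye and Györfi (1983) for histograms and by Devroye and Krzyżak (1989) for kernels. For unbounded $Y$, Devroye, Györfi, Krzyżak and Lugosi (1994) solved it for nearest neighbours under the extra condition $k_n/\log n\to\infty$, and Györfi (1991) for a modified histogram. Walk (2002) treated the window kernel with special bandwidth sequences, and Walk (2005) smooth kernels with regularly changing bandwidths. The closest work is that of Hansmann, Kohler and Walk (2019), who extended the kernel and partitioning results by adapting Etemadi's (1981) proof of the strong law. Such arguments compare estimators at neighbouring sample sizes and need regularity of the smoothing sequence, which we do not assume.

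For (iii), Devroye (1981) handled bounded $Y$, and Kozek, Leslie and Schuster (1998) obtained results under extra moment conditions or restrictions on $\mu$. Universal results exist for modified estimators (Algoet and Györfi, 1999), recursive estimators (Walk, 2001) and nearest neighbours (Walk, 2008). Question (ii) for the ordinary cubic histogram and question (iii) for the ordinary kernel estimator were left open in Györfi et al. (2002, Chapters 23 and 25), and to our knowledge have remained so.

Throughout, $B(x,r)$ is the closed Euclidean ball, and a *ball at $x$* is any $B(x,r)$ with $r\ge0$. We write $\nu_n(A)$ for the number of $i\le n$ with $X_i\in A$. Positive constants $C,c$ may change from line to line. The named concentration inequalities are in Boucheron, Lugosi and Massart (2013). We also use the differentiation theorem (see Devroye, 1981): for $g\in L_1(\mu)$ and $\mu$-almost all $x$,
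$$\lim_{r\to0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|g-g(x)|\,d\mu=0,\qquad\liminf_{r\to0}\frac{\mu(B(x,r))}{r^d}>0. \tag{1.4}$$

## 2. A maximal inequality for the full sequence

We begin with a lemma that limits the damage done by underpopulated neighbourhoods. In it the $(X_i,Z_i)$ are i.i.d. copies of $(X,Z)$, with $Z\ge0$.

**Lemma.** *Let $s\ge0$ and $t\ge1$. For $x$ in a Borel set $G$, let $A(x)\subset H(x)$ be sets depending measurably on $x$, such that*
$$n\mu(A(x))\ge s,\qquad n\mu(H(x))\le t,\qquad n\mu\{x\in G\colon z\in H(x)\}\le t\ \text{ for all }z.$$
*Put $\chi(x)=I\{\nu_n(A(x))\le(s+1)/2\}$ and*
$$R=\int_G\chi(x)\sum_{i\le2n}Z_iI\{X_i\in H(x)\}\,\mu(dx).$$
*Then, with absolute constants,*
$$ER\le Cte^{-cs}EZ,\qquad \operatorname{Var}R\le Ct^4e^{-cs}EZ^2/n. \tag{2.1}$$

**Proof:** Let $\chi'$ be $\chi$ with the threshold raised by one. Write $S(x)$ for the sum in $R$, and let $V(x)=\nu_{2n}(H(x))$. With one observation left out, the count in $A(x)$ is binomial with mean at least $s-1$, and the count in $H(x)$ is binomial with mean at most $2t$. The Chernoff and Cauchy–Schwarz inequalities therefore give
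$$E\{\chi'(x)\mid X_i,Z_i\}\le Ce^{-cs},\qquad E\{\chi'(x)V(x)^2\mid X_i,Z_i\}\le Ct^2e^{-cs}.$$
The first bound, with Fubini's theorem and the third assumption, proves the claim about $ER$.

Let $R^{(j)}$ be $R$ computed without observation $j$. The integrand changes only where $X_j\in H(x)$, and both its values lie between $0$ and $\chi'(x)S(x)$. This set of $x$ has measure at most $t/n$. Two applications of Cauchy–Schwarz yield
$$\sum_{j\le2n}(R-R^{(j)})^2\le\frac tn\int_G\chi'VS^2\,d\mu\le\frac tn\int_G\chi'V^2\sum_{i\le2n}Z_i^2I\{X_i\in H(x)\}\,\mu(dx).$$
The right side has mean at most $(t/n)\cdot Ct^2e^{-cs}\cdot2tEZ^2$. The Efron–Stein inequality finishes the proof. □

We also need a version of Stone's (1977) cone argument. Put
$$b(x,z)=n\mu(B(x,|x-z|)).$$
Given $z$, split $\mathbb R^d\setminus\{z\}$ into $L-1$ cones with apex $z$, so narrow that any two directions in one cone have cosine at least $7/8$. Here $L$ depends only on $d$.

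Let $x$ and $u$ lie in the same cone $\Gamma$, at distances $\rho$ and $\rho'$ from $z$. If $\rho'\le5\rho/4$, the cosine rule gives $|x-u|^2\le\rho^2-\rho\rho'/2$, and hence
$$|x-u|\le\rho-\rho'/4. \tag{2.2}$$
Let $F(r)=n\mu\{u\in\Gamma\colon|u-z|\le r\}$. As for any distribution function,
$$n\mu\{x\in\Gamma\colon F(|x-z|)\le v\}\le v. \tag{2.3}$$
By (2.2), even the open ball with centre $x$ and radius $\rho$ has mass at least $F(\rho)/n$. Adding over the cones and the apex gives the first of the inequalities
$$n\mu\{x\colon b(x,z)\le v\}\le Lv,\qquad n\mu\{z\colon b(x,z)\le v\}\le v. \tag{2.4}$$
The second holds for the same reason as (2.3).

**Theorem.** *Let $m_{n,\tau}$ be one of the following families: the nearest neighbour estimators, with $\tau=k\le n$; the kernel estimators, with $\tau=h>0$; or, when $d=1$, the histograms, with $\tau$ any partition of the line into intervals. Then, for every distribution of $(X,Y)$ and every $\lambda>0$,*
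$$\Pr\Bigl\{\sup_{n\ge1}\sup_\tau\|m_{n,\tau}\|^p>\lambda\Bigr\}\le\frac{C\,E|Y|^p}{\lambda}, \tag{2.5}$$
*where $C$ depends only on $d$ and $K$.*

**Proof:** We construct a measurable majorant of the supremum, so (2.5) holds for outer probability. Let $Z_i=|Y_i|^p$. Fix $n$, and let $W_i(x)$ be the weights for any sample size in $[n,2n]$ and any $\tau$. By Jensen's inequality the $p$th power of the norm is at most
$$\sum_iZ_i\int W_i(x)\,\mu(dx). \tag{2.6}$$

Consider first nearest neighbours and kernels. Call a pair $(x,z)$ *regular* if $b=b(x,z)>4$ and
$$\nu_n(B)\ge\tfrac12n\mu(B)\quad\text{for every ball $B$ at $x$ with }n\mu(B)\ge\tfrac12\sqrt b. \tag{2.7}$$
Thus the last underpopulated ball at $x$ has much less mass than the ball that reaches $z$. The definition does not involve $\tau$.

*Irregular pairs.* For $s=0,1,\ldots$ let $H_s(x)=\{z\colon b(x,z)\le4(s+1)^2\}$. Put $G_0=\mathbb R^d$ and $A_0(x)=\emptyset$. For $s\ge1$, let $G_s$ be the set of $x$ having a ball with $s\le n\mu(B)<s+1$, and let $A_s(x)$ be the smallest such ball. By (2.4) the Lemma applies with $t=4L(s+1)^2$. Denote its variables by $\chi_s$ and $R_s$.

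For every irregular pair there is an $s$ with $x\in G_s$, $\chi_s(x)=1$ and $z\in H_s(x)$. Indeed, take $s=0$ if $b\le4$, and otherwise take $s=\lfloor n\mu(B)\rfloor$ for a ball violating (2.7). Since $W_i\le1$, irregular pairs $(x,X_i)$ contribute at most $\sum_sR_s$ to (2.6).

*Regular pairs.* Write $z=X_i$ and $\rho=|x-z|$. We claim that, for every realisation of the data,
$$n\int W_i(x)\,I\{(x,z)\text{ regular}\}\,\mu(dx)\le C. \tag{2.8}$$
The weights are a nonincreasing function of distance and sum to at most one. So (2.7), applied to $B(x,\rho)$, gives $W_i(x)\le2/b$. The apex $x=z$ therefore contributes at most 2.

Fix a cone $\Gamma$. Where $F(\rho)<\sqrt b$ we have $W_i(x)\le\min\{1,2/F(\rho)^2\}$. By (2.3) these points contribute at most $\int_0^\infty\min(1,2/v^2)\,dv<3$. It remains to treat regular $x\in\Gamma$ with $F(\rho)\ge\sqrt b$.

For nearest neighbours, $W_i(x)>0$ requires that the open ball with centre $x$ and radius $\rho$ contain fewer than $k$ observations. That ball is an increasing union of closed balls, so by (2.7) it contains at least $F(\rho)/2$. Hence $W_i(x)\le k^{-1}I\{F(\rho)\le2k\}$, and the contribution is at most 2 by (2.3).

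For kernels, rescale $K$ so that $a=1$, and use $h$ as the unit of length. Suppose first that $\rho\le4$, and let $\beta=n\mu(B(x,r_0))$. If $\beta\ge\frac12\sqrt b$, then (2.7) gives $W_i(x)\le2/\{K(r_0)\beta\}$. Otherwise $W_i(x)\le2/b\le1/\beta$. Cover $B(z,4)$ by a bounded number of sets of diameter at most $r_0$. On such a set $D$ we have $\beta\ge n\mu(D)$, so each contributes a bounded amount.

Suppose next that $\rho>4$. Put $F^*=F(\lceil\rho\rceil)$, and let $\ell\ge1$ be the smallest integer with $F(\ell)\ge F^*/2$. Then
$$F(\ell)\le F^*\le2F(\ell).$$
The points $u\in\Gamma$ with $\ell-1<|u-z|\le\lceil\rho\rceil$ have mass at least $F^*/(2n)$. By (2.2) they lie in $B(x,\rho-(\ell-1)/4)$. By (2.7) this ball holds at least $F^*/4$ observations, and by (1.1) each has kernel value at least $2^{\ell/4-1}K(\rho)$. Therefore
$$W_i(x)\le8\cdot2^{-\ell/4}/F(\ell).$$
The $x$ that produce a given $\ell$ satisfy $F(\rho)\le2F(\ell)$, so by (2.3) they contribute at most $16\cdot2^{-\ell/4}$. Summing over $\ell$ proves (2.8).

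We have shown that (2.6) is at most
$$T_n=\frac Cn\sum_{i\le2n}Z_i+\sum_sR_s, \tag{2.9}$$
simultaneously for all $\tau$ and all sample sizes in $[n,2n]$.

*Histograms on the line.* Cells $J$ with $\nu_n(J)\ge n\mu(J)/4$ contribute at most $(4/n)\sum_{i\le2n}Z_i$. Let $x$ belong to any other cell $J$. Let $J'$ be the heavier of $J\cap[x,\infty)$ and $J\cap(-\infty,x]$, and choose the integer $s\ge0$ with $s<n\mu(J')\le s+1$.

Let $A_s^+(x)$ and $A_s^-(x)$ be the shortest intervals $[x,x+r]$ and $[x-r,x]$ with mass at least $s/n$, when they exist. One of them lies in $J'$, and so holds at most $(s+1)/2$ of the first $n$ observations. Moreover,
$$J\subset H_s(x):=\{z\colon n\mu([x\wedge z,x\vee z])\le2(s+1)\}.$$
Apply the Lemma for each sign, with $t=4(s+1)$ and with $G$ the set where $A_s^\pm(x)$ exists and lies in $H_s(x)$. This gives (2.9) again, with two terms for each $s$.

*Summing over blocks.* By (2.1) and Minkowski's inequality,
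$$ET_n\le C_0EZ,\qquad\operatorname{Var}T_n\le C_0EZ^2/n,$$
whatever the nonnegative variable $Z$. We may assume $\lambda>2C_0EZ$, since (2.5) is otherwise trivial. Let $T_n'$ be $T_n$ computed from the variables $Z_i\wedge2n\lambda$. Unless $Z_i>i\lambda$ for some $i$, which has probability at most $EZ/\lambda$, we have $T_n=T_n'$ for all $n$. Chebyshev's inequality, summed over $n=1,2,4,\ldots$, gives
$$\sum_n\Pr\{T_n'>\lambda\}\le\frac{4C_0}{\lambda^2}\,E\sum_n\min\Bigl(\frac{Z^2}n,\,4n\lambda^2\Bigr)\le\frac{32C_0EZ}\lambda .$$
This proves (2.5). □

**Remark.** Inequality (2.5) plays the part that (6.4) has in Hjort and Fenstad (1992). The truncation along a geometric sequence is that of Etemadi (1981). What frees us from regularity conditions on the smoothing sequence is that one variable $T_n$ serves all $\tau$.

## 3. The last $n$ for nearest neighbour and kernel estimators

Inequality (2.5) reduces matters to bounded responses. To keep the uniformity in $\tau$ we use the following fact.

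**Lemma.** *Let $f=f(X,Y)$ satisfy $|f|\le1$, put $f_i=f(X_i,Y_i)$, and let $\varepsilon>0$. There is an $s_0$ with the following property. Almost surely, for all large $n$, all $x$ outside a set of $\mu$-measure at most $\varepsilon$ satisfy*
$$\Bigl|\sum_{i\le n}f_iI\{X_i\in B\}-nEfI\{X\in B\}\Bigr|\le\varepsilon\{n\mu(B)+s_0\}\quad\text{for every ball $B$ at $x$.} \tag{3.1}$$

**Proof:** Let $\psi_s(x)$ indicate that the left side exceeds $\varepsilon s$ for some ball at $x$ with $n\mu(B)<s$. For an integer $j<s$, the balls with $j\le n\mu(B)<j+1$, if there are any, have a smallest member $A$. Their union exceeds $A$ by a set $D$ with $n\mu(D)\le1$. For each of them the left side of (3.1) is at most its value at $A$ plus $\nu_n(D)+1$. Bernstein's inequality and a union over $j$ give
$$E\psi_s(x)\le Cse^{-cs},$$
with constants depending only on $\varepsilon$. Choose $s_0\ge1$ so that these bounds sum to at most $\varepsilon/3$ over the integers $s\ge s_0$.

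Only observations in $\{z\colon b(x,z)\le s\}$ affect $\psi_s(x)$. By (2.4), changing one observation changes $\int\psi_s\,d\mu$ by at most $2Ls/n$. The sum of these integrals over $s_0\le s\le n^{1/5}$ thus has bounded differences $2Ln^{-3/5}$. By McDiarmid's inequality it exceeds $2\varepsilon/3$ with probability at most $\exp(-cn^{1/5})$. By Markov's inequality the sum over $s>n^{1/5}$ exceeds $\varepsilon/3$ with probability at most $C\exp(-cn^{1/5})$.

Hence a.s., for large $n$, all $\psi_s(x)$ with $s\ge s_0$ vanish outside a set of measure at most $\varepsilon$. For a given ball take $s=\max\{s_0,\lfloor n\mu(B)\rfloor+1\}$. □

**Theorem.** *Suppose $E|Y|^p<\infty$. If $k_n'\to\infty$ and $k_n''/n\to0$, the nearest neighbour estimators satisfy*
$$\sup_{k_n'\le k\le k_n''}\|m_{n,k}-m\|\to0\quad\text{a.s.}$$
*If $n(h_n')^d\to\infty$ and $h_n''\to0$, the kernel estimators satisfy*
$$\sup_{h_n'\le h\le h_n''}\|m_{n,h}-m\|\to0\quad\text{a.s.}$$
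*In particular, both are strongly universally consistent under (1.2).*

**Proof:** Assume first that $|Y|\le1$, and fix $\varepsilon\le\frac12$. By (1.4) and Egorov's theorem there are $r_1,c_1>0$ such that, outside a set of measure $\varepsilon$, every $B=B(x,r)$ with $r\le r_1$ has
$$\int_B|m-m(x)|\,d\mu\le\varepsilon\mu(B),\qquad\mu(B)\ge c_1r^d.$$
Apply the Lemma with $f=Y$ and with $f=1$. Almost surely, for large $n$ and for $x$ outside a set of measure $3\varepsilon$, these balls satisfy
$$n\mu(B)\le2\nu_n(B)+s_0,\qquad\Bigl|\sum_{i\le n}\{Y_i-m(x)\}I\{X_i\in B\}\Bigr|\le6\varepsilon\nu_n(B)+3s_0. \tag{3.2}$$
By taking limits, (3.2) also holds for open balls.

For large $n$ the first inequality shows that $B(x,r_1)$ holds more than $k_n''$ observations. The vector of nearest neighbour weights, multiplied by $k$, is then a convex combination of the indicators of an open and a closed ball of radius at most $r_1$. Hence
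$$|m_{n,k}(x)-m(x)|\le6\varepsilon+3s_0/k.$$

For kernels, let $K_i=K(|x-X_i|/h)=\int_0^1I\{K_i>t\}\,dt$. For $t\ge K(r_1/h)$ the corresponding level set is empty or an open or closed ball of radius at most $r_1$. Integrating (3.2) gives
$$\Bigl|\sum_iK_i\{Y_i-m(x)\}\Bigr|\le6\varepsilon\sum_iK_i+3s_0+2nK(r_1/h).$$
For large $n$ we also have $\sum_iK_i\ge K(r_0)\nu_n(B(x,r_0h))\ge cnh^d$. Since $K$ decays exponentially, $K(r_1/h)/h^d\to0$ as $h\to0$. So $|m_{n,h}(x)-m(x)|\le6\varepsilon+o(1)$, uniformly in $h$ and in the retained $x$.

In both cases the error is at most 2 on the exceptional set. As $\varepsilon$ was arbitrary, the theorem holds for bounded $Y$.

In general, write $Y=Y'+Y''$ with $Y'=YI\{|Y|\le M\}$, and split $m$ and $m_{n,\tau}$ accordingly. By the bounded case, the limit superior of the supremum in the theorem is a.s. at most
$$\sup_{n,\tau}\|m''_{n,\tau}\|+\|m''\|. \tag{3.3}$$
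By (2.5) this tends to zero in probability as $M\to\infty$. □

## 4. The last $n$ for histograms

A histogram is exposed when a large response sits alone in a cell of appreciable mass. For one partition this is unlikely. In the plane, however, a slowly shrinking grid gives a single observation many nearly independent chances of being alone.

**Theorem.** *Let $m_n$ be the cubic histogram, with $h_n\to0$ and $nh_n^d\to\infty$.*

*(a) If $d=1$ and $E|Y|^p<\infty$, or if $d$ is arbitrary and $E|Y|^p\log^+|Y|<\infty$, then $\|m_n-m\|\to0$ a.s.*

*(b) Let $d\ge2$, and let $h_n=n^{-\gamma}$ or $h_n=1/\lceil n^\gamma\rceil$ with $0<\gamma<1/d$. Let $\omega\ge1$ be nondecreasing, with $\omega(y)=o(\log y)$. There is a distribution with $X$ bounded, $Y=m(X)\ge0$ and $EY^p\omega(Y)<\infty$, for which*
$$\limsup_{n\to\infty}\|m_n-m\|=\infty\quad\text{a.s.}$$
*In particular, $N_\varepsilon=\infty$ a.s. for every $\varepsilon$.*

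**Proof of (a):** For bounded $Y$, a.s. convergence under the stated conditions on $h_n$ is the theorem of Devroye and Györfi (1983); see also Györfi et al. (2002, Chapter 23). The case $d=1$ now follows from (2.5) and (3.3). For general $d$, the same splitting shows that it suffices to prove
$$\limsup_{n\to\infty}\int\sum_{i\le n}W_{ni}(x)Z_i\,\mu(dx)\le28\,EZ\quad\text{a.s.} \tag{4.1}$$
whenever $Z\ge0$ and $EZ\log^+Z<\infty$.

For a cell $A$ put $\lambda_A=n\mu(A)$. Cells with $\nu_n(A)>\lambda_A/4$ contribute at most $(4/n)\sum_{i\le n}Z_i$, which tends to $4EZ$.

Fix $\varepsilon>0$ and put $t_n=\varepsilon n/(64\log n)$. The moment condition and the Borel–Cantelli lemma give $\max_{i\le n}Z_i\le t_n$ for all large $n$, a.s. Let $\Pi$ and $\Pi'$ be Poisson variables with means $n/2$ and $3n/2$, independent of each other and of the data. Then $\Pi\le n\le\Pi+\Pi'$ except with probability $2e^{-cn}$. On these events the remaining cells contribute at most $\sum_AR_A$, where
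$$R_A=\mu(A)\,I\{\nu_\Pi(A)\le\lambda_A/4\}\max_{i\le\Pi+\Pi',\ X_i\in A}(Z_i\wedge t_n)$$
and an empty maximum is zero.

The $R_A$ are independent. Bound the maximum by the sum and apply Mecke's formula, noting that an added point can only lower the indicator. With the Chernoff bound this gives
$$ER_A\le2\lambda_Ae^{-\lambda_A/16}\,EZI\{X\in A\}.$$
Let $\theta=n/(32t_n)$, so that $\theta R_A\le\lambda_A/32$. Then
$$Ee^{\theta R_A}\le1+\theta e^{\lambda_A/32}ER_A\le1+24\,\theta\,EZI\{X\in A\}.$$
Multiplying over the cells,
$$\Pr\Bigl\{\sum_AR_A\ge24EZ+\varepsilon\Bigr\}\le e^{-\theta\varepsilon}=n^{-2}.$$
The expected number of such $n$ is finite, and (4.1) follows.

**Proof of (b):** We take $d=2$; in higher dimensions the other coordinates are set to zero. We first describe one stage of the construction, for a large integer $n$. Put
$$M=\lceil n^{\gamma/2}\rceil,\qquad\lambda=\frac\gamma{16}\log n,\qquad\Lambda=\Bigl\{\frac{\log n}{\omega(n)}\Bigr\}^{1/3},\qquad y=\Bigl(\frac{\Lambda n}\lambda\Bigr)^{1/p}.$$
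Then $\Lambda\to\infty$, and $y\le n$ for large $n$. Among $h_n,\ldots,h_{2n}$ there are $M$ values
$$g_1>g_2>\cdots>g_M>g_1/2 .$$
Set $g_{M+1}=0$. Give mass $\Lambda/n$ and response $y$ to the point $z=(0,g_1)$. Give mass $\lambda/n$ and response 0 to each of the points $x_l=(g_{l+1},g_l)$, $l=1,\ldots,M$.

The square $A_l=[0,g_l)\times[g_l,2g_l)$ is a cell of the grid with side $g_l$, and it contains $z$. It contains $x_j$ exactly when $g_{j+1}<g_l\le g_j$, that is, when $j=l$.

The point $z$ occurs among the first $n$ observations except with probability at most $e^{-\Lambda}$. The number of $x_l$ absent from the first $2n$ observations has mean
$$M(1-\lambda/n)^{2n}\ge Me^{-4\lambda}\ge n^{\gamma/4}.$$
It is a sum of negatively correlated indicators, so it vanishes with probability at most $n^{-\gamma/4}$. Suppose $z$ occurs and $x_l$ is absent. At a sample size $n'\in[n,2n]$ with $h_{n'}=g_l$ we then have $m_{n'}(x_l)=y$, while $m(x_l)=0$. Hence
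$$\|m_{n'}-m\|^p\ge y^p\lambda/n=\Lambda. \tag{4.2}$$

The stage uses total mass $(\Lambda+M\lambda)/n$. It adds at most $\Lambda^2\omega(n)/\lambda=16/(\gamma\Lambda)$ to $EY^p\omega(Y)$. It fails to produce (4.2) with probability at most $e^{-\Lambda}+n^{-\gamma/4}$. All three quantities tend to zero.

Choose a sequence of stages along which all three are summable, the masses sum to at most one, and $g_1$ falls by a factor of at least 4 at each step. Put the remaining mass at the origin, with response 0. The atoms and squares of a stage have second coordinate in $(g_1/2,2g_1)$, so no square contains the origin or an atom of another stage. By the Borel–Cantelli lemma, (4.2) holds at all but finitely many stages. □

**Remark.** The histogram satisfies the conditions of Stone's (1977) general theorem. Part (b) therefore shows that those conditions do not imply almost sure convergence, even for a standard estimator and noiseless data. The staircase of squares is related to the classical counterexamples on differentiation of integrals by rectangles. Olshen (2007) used examples of that kind for regression trees.

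## 5. The number of $\varepsilon$-misses at a point

Let $m_n(x)$ now be the average of those $Y_i$, $i\le n$, whose $X_i$ lie in $B_n(x)=B(x,n^{-\gamma})$, where $0<\gamma<1/d$. The effective sample size is $a_n(x)=n\mu(B_n(x))$. By (1.4) it tends to infinity for almost all $x$, but it need not do so steadily. The outcome depends on the number of times the windows covering a given point have roughly the same effective size.

**Theorem.** *(a) If $E|Y|\log\log(e^e+|Y|)<\infty$, then $m_n(x)\to m(x)$ a.s. for $\mu$-almost all $x$.*

*(b) Let $\omega\ge1$ be nondecreasing, with $\omega(y)=o(\log\log y)$. In every dimension there is a distribution with $X$ bounded, $Y\ge0$ and $EY\omega(Y)<\infty$, for which*
$$\limsup_{n\to\infty}m_n(x)=\infty\quad\text{a.s., for $\mu$-almost all }x.$$
*In particular, $Q_\varepsilon(x)=\infty$ a.s. for every $\varepsilon$ and almost all $x$.*

**Proof of (a):** It suffices to show, for $Y\ge0$ and almost all $x$, that
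$$\frac1{a_n(x)}\sum_{i\le n}Y_iI\{X_i\in B_n(x)\}\to m(x)\quad\text{a.s.}, \tag{5.1}$$
since this can be applied to $Y^+$, $Y^-$ and the constant 1. For $j\ge0$ let $\phi_j=\min(4^{-j}Y^2,1)$. Summing geometric series on both sides of $2^j=Y$ shows that the moment condition implies
$$\sum_{j\ge0}2^j\log(j+2)\,E\phi_j<\infty. \tag{5.2}$$

Call $B_n(x)$ a *$j$-ball of generation $k$* if $2^j\le a_n(x)<2^{j+1}$ and $2^k\le n<2^{k+1}$. Its mass then lies between $2^{j-k-1}$ and $2^{j-k+1}$. Let $B_{jk}(x)$ be the largest such ball at $x$, or the empty set if there is none. Define
$$\Delta_{jk}(x)=2^kE\,\phi_jI\{X\in B_{jk}(x)\}.$$
The main step is to prove that
$$\sum_{j,k}\Delta_{jk}(x)<\infty\quad\text{for almost all }x. \tag{5.3}$$

Fix $j$ and an integer $\ell\ge1$. Go through $n=1,2,\ldots$, and at each step select a maximal family of $j$-balls of radius $n^{-\gamma}$ that are disjoint from each other and from those selected earlier. Each such family is finite. Every $j$-ball meets a selected ball of at least its own radius.

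For each selected ball $B(u,r)$, of generation $k'$ say, mark those $x\in B(u,4r)$ that are centres of $j$-balls of generation at least $k'+\ell$. Let $\Omega_j$ be the set of marked points. If two $j$-balls intersect and their generations differ by at least $\ell$, then the centre of the smaller one is marked, by the triangle inequality. Hence, for any $z$, the $j$-balls that contain $z$ and have centres outside $\Omega_j$ belong to at most $\ell$ generations.

To bound $\mu(\Omega_j)$, fix $k\ge k'+\ell$ and cover $B(u,4r)$ by $C2^{\gamma d(k-k')}$ sets of diameter at most $2^{-\gamma(k+1)}$. A set containing the centre of a $j$-ball of generation $k$ lies inside that ball. Its mass is therefore at most $2^{j-k+1}\le4\cdot2^{k'-k}\mu(B(u,r))$. Summing over $k$ and over the disjoint selected balls gives
$$\mu(\Omega_j)\le C2^{-(1-\gamma d)\ell}.$$
Take $\ell=\lceil C_1\log(j+2)\rceil$, with $C_1$ so large that $\sum_j\mu(\Omega_j)<\infty$.

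By (2.4), $\mu\{x\colon z\in B_{jk}(x)\}\le L2^{j-k+1}$ for every $z$. Fubini's theorem and the bound on the number of generations now give
$$\int_{\Omega_j^c}\sum_k\Delta_{jk}\,d\mu\le2L\,\ell\,2^jE\phi_j,$$
which is summable in $j$ by (5.2). Almost every $x$ lies in only finitely many $\Omega_j$. For each of those $j$, only finitely many $\Delta_{jk}(x)$ are nonzero, because $a_n(x)\to\infty$. This proves (5.3).

Fix an $x$ satisfying (5.3), and satisfying (1.4) for $m$ and for all $m^{(t)}=E(Y\wedge t\mid X=\cdot)$, $t=1,2,\ldots$. We may also assume $m^{(t)}(x)\uparrow m(x)<\infty$. Let $1<q\le2$. Divide the integers into maximal intervals $[n',n'']$ on which both $\lfloor\log_qn\rfloor$ and $\lfloor\log_q\mu(B_n(x))\rfloor$ are constant. On such an interval the sum in (5.1) lies between
$$\sum_{i\le n'}Y_iI\{X_i\in B_{n''}(x)\}\quad\text{and}\quad\sum_{i\le n''}Y_iI\{X_i\in B_{n'}(x)\}. \tag{5.4}$$

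Apart from finitely many intervals, $B_{n'}(x)$ is a $j$-ball of generation $k$ for some $j,k\ge0$. Each pair $(j,k)$ comes from at most $C(q)$ intervals, since it determines $n'$ and $\mu(B_{n'}(x))$ within a factor 4.

Replacing $Y_i$ by $Y_i\wedge2^j$ changes the sums (5.4) with probability at most $4\Delta_{jk}(x)$. The truncated sums have variance at most $4^{j+1}\Delta_{jk}(x)$. By (5.3), Chebyshev's inequality and the Borel–Cantelli lemma, both sums a.s. differ from their truncated means by $o(2^j)$. By the choice of $x$, the conditional mean of $Y\wedge2^j$ on either ball tends to $m(x)$. So all limit points in (5.1) lie between $q^{-2}m(x)$ and $q^2m(x)$. Let $q\downarrow1$ along a sequence.

**Proof of (b):** The distribution of $X$ lives on a coordinate axis. For $j\ge j_0$, where $j_0$ is large, let $n_j=2^{j^2}$ and $\ell_j=\lfloor\log_2j\rfloor$. Take independent *digits* $T_j$ with
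$$\Pr\{T_j=k\}=2^{-k}\quad(k=1,\ldots,\ell_j),\qquad\Pr\{T_j=\infty\}=2^{-\ell_j},$$
and put
$$X=\sum_{j\ge j_0}D_j,\qquad D_j=\tfrac12(2^{T_j}n_j)^{-\gamma},$$
with $D_j=0$ when $T_j=\infty$. Write $\tau_j=\sum_{i>j}n_i^{-\gamma}$, so that $0\le\sum_{i>j}D_i\le\tau_j/2$. Distinct values of $D_j$ differ by at least $c(jn_j)^{-\gamma}$, which exceeds $2\tau_j$ if $j_0$ is large. Thus $X$ determines its digits.

Let $\pi_j(x)$ be the probability that $X$ agrees with $x$ in all digits before the $j$th. Then $\pi_j(x)\ge1/j!$, so
$$y_j(x):=n_j\pi_j(x)\ge2^j.$$

Put $\omega_j=\omega(jn_j)$, which is $o(\log j)$, and $\Lambda_j=(\log j/\omega_j)^{1/2}$, which tends to infinity. Choose numbers $0\le v_j\le1/j$ with
$$\sum_jv_j\log j=\infty,\qquad\sum_jv_j\log j/\Lambda_j<\infty. \tag{5.5}$$
To do so, take disjoint finite stretches of indices with $\Lambda_j\ge2^i$ on the $i$th, make $\sum v_j\log j=1$ on each, and let $v_j=0$ elsewhere.

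Given $X$, attach at most one label to the observation, the label being $j$ with probability
$$I\{T_j=\infty\}\,2^{\ell_j}v_j/y_j(X)\le2^{-j}.$$
Let $Y=\Lambda_jy_j(X)$ if the label is $j$, and $Y=0$ if there is no label. Under label $j$ we have $Y\le jn_j$, so by (5.5)
$$EY\omega(Y)\le\sum_j\Lambda_jv_j\omega_j=\sum_jv_j\log j/\Lambda_j<\infty.$$

Fix $x$, and consider a $j$ for which $k=T_j(x)$ is finite. At sample size $n=2^kn_j$ the window has radius $2D_j(x)$. The separation of the digits has two consequences for points $z$ of the support.

- The window contains every $z$ that agrees with $x$ before digit $j$ and has $T_j(z)=\infty$.
- Every $z$ in the window agrees with $x$ before digit $j$ and has $D_j(z)\le4D_j(x)$, that is, $T_j(z)\ge k-2/\gamma$.

The second shows that $a_n(x)\le C_2y_j(x)$, where $C_2=2^{1+2/\gamma}$. Since $y_j(x)\ge2^j$, Chebyshev's inequality and the Borel–Cantelli lemma give $\nu_n(B_n(x))\le2C_2y_j(x)$ for all large such $j$, a.s.

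Let $E_j$ be the event that some observation with index in $(n/2,n]$ agrees with $x$ before digit $j$ and has label $j$. For a single observation the probability of this is exactly $v_j/n_j$. As $2^kv_j\le1$,
$$\Pr(E_j)\ge1-\exp(-2^{k-1}v_j)\ge2^kv_j/4.$$
The events $E_j$ involve disjoint sets of indices and are therefore independent. By the first consequence above, the labelled observation lies in the window. So, for large $j$, the event $E_j$ forces
$$m_n(x)\ge\Lambda_j/(2C_2).$$

Finally, under $\mu$ the variables $2^{T_j}v_jI\{T_j<\infty\}$ are independent, bounded by one, and have means $\ell_jv_j$. By (5.5) their sum diverges for almost all $x$. For such $x$, infinitely many $E_j$ occur a.s., by the second Borel–Cantelli lemma. □

**Remark.** Each of the $\ell_j$ finite values of a digit contributes equally to the mean $\ell_jv_j$. This is the logarithm that keeps the Hardy–Littlewood maximal operator from being bounded on $L_1$; compare Stein (1969). It becomes an iterated logarithm because responses of size about $2^{j^2}$ are paired with a factor $\log j$.

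## 6. Complementary remarks and results

*6A. Weighted neighbours.* Stone (1977) gives weight $w_{nk}$ to the $k$th neighbour, averaging over ties, where $w_{n1}\ge\cdots\ge w_{nn}\ge0$ sum to one. His conditions for convergence in mean are
$$w_{n1}\to0,\qquad\sum_{k>\alpha n}w_{nk}\to0\quad\text{for all }\alpha>0.$$
These conditions also give strong universal consistency.

To see this, note that the estimator is a mixture of the $m_{n,k}$ with coefficients $k(w_{nk}-w_{n,k+1})$, where $w_{n,n+1}=0$. The coefficients sum to at most $k'w_{n1}$ over $k\le k'$, and to at most $2\sum_{k>\alpha n}w_{nk}$ over $k>2\alpha n$. So all but $o(1)$ of the mixture lies in a range covered by the Theorem of Section 3. The rest is negligible, since $\sup_{n,k}\|m_{n,k}\|$ is a.s. finite by (2.5).

*6B. An automatic choice of $k$.* Let $p=2$, and let $(X_j^*,Y_j^*)$ be a second, independent sample. Choose $\hat k$ to minimise
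$$r_n(k)=\frac1n\sum_{j\le n}\{m_{n,k}(X_j^*)-Y_j^*\}^2$$
over all $k\le n$. Then $\|m_{n,\hat k}-m\|\to0$ a.s. whenever $EY^2<\infty$. Neither truncation of the responses nor a restricted range of $k$ is required.

For the proof, take norms under the law of $(X,Y)$ and let $\sigma=\|Y-m\|$. For $k=\lceil n/\log n\rceil$ we have
$$\sup_xm_{n,k}(x)^2\le k^{-1}\sum_{i\le n}Y_i^2=O(\log n)\quad\text{a.s.}$$
Let $g$ be bounded. Hoeffding's inequality, applied conditionally on the first sample, and the Theorem of Section 3 show that the empirical norm of $m_{n,k}-g$ in the second sample tends to $\|m-g\|$. That of $g-Y$ tends to $\|g-Y\|$. Letting $g$ approach $m$ gives $\limsup r_n(\hat k)\le\sigma^2$ a.s.

For fixed $M$, Hoeffding's inequality and a union over $k$ now give
$$\limsup_n\bigl\|\,|m_{n,\hat k}-Y|\wedge2M\,\bigr\|\le\sigma\quad\text{a.s.}$$
In the notation of (3.3),
$$|m_{n,k}-Y|\le\bigl(|m_{n,k}-Y|\wedge2M\bigr)+|m''_{n,k}-Y''|.$$
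By (2.5), the supremum over $n$ and $k$ of the norm of the last term tends to zero in probability as $M\to\infty$. Hence $\limsup\|m_{n,\hat k}-Y\|\le\sigma$ a.s. The claim follows because $\|m_{n,\hat k}-Y\|^2=\sigma^2+\|m_{n,\hat k}-m\|^2$.

*6C. What is not covered.* Condition (1.1) excludes kernels with polynomial tails, and our proofs use the radial form of the weights. Section 5 concerns the window kernel with power bandwidths only. We have shown when $N_\varepsilon$ is finite, but not how large it is. Limit laws of the Hjort–Fenstad kind would require smoothness assumptions on $m$.
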